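\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Closed extensions of $\partial\bar\partial$]{The closed extensions of $\partial\bar\partial$ on complete Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

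\begin{document}

\begin{abstract}
By the Andreotti--Vesentini lemma, smooth compactly supported forms are dense in the maximal $L^2$ domains of $\p$ and $\pb$ on any complete Hermitian manifold. The $L^2$ Bott--Chern and Aeppli theory of Holt and Piovani calls for the same property for $\p\pb$, which is known on complete K\"ahler manifolds and on Galois coverings of compact manifolds. We settle the general case. In complex dimension $n$, density always holds in bidegrees $(n-1,0)$ and $(0,n-1)$. In every other non-trivial bidegree, \emph{every} non-compact complex manifold carries a complete Hermitian metric for which it fails, and whose Bott--Chern and Aeppli Laplacians are not essentially self-adjoint. We also find the exact growth of the torsion which restores density and essential self-adjointness: a non-decreasing bound $|d\omega|\le\tau(r)$ suffices if and only if $\int^\infty dr/\tau(r)=\infty$.
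\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Hermitian manifold of complex dimension $n$, with fundamental form $\omega$. Denote by $A^{p,q}$ the space of smooth $(p,q)$-forms and by $A_c^{p,q}$ the subspace of compactly supported ones. If $M$ is not compact, a differential operator on $A^{p,q}_c$ can have many closed extensions in $L^2$, each with its own Hodge theory. For $\p$ and $\pb$, completeness of $g$ removes this ambiguity, by a classical lemma of A. Andreotti and E. Vesentini, \cite{AV}. This paper deals with the second order operator
\[
P:=\p\pb:A^{p,q}\longrightarrow A^{p+1,q+1},\qquad 0\le p,q\le n-1,
\]
on which Bott--Chern and Aeppli cohomologies are built. There are two extreme ways to realize it in $L^2$.

\begin{definition}
The weak extension $P_w$ acts on the space $\Dom(P_w)$ of the $L^2$ forms $u$ such that the current $Pu$ is in $L^2$. The strong extension $P_s$ is its restriction to the closure $\Dom(P_s)$ of $A_c^{p,q}$ with respect to the graph norm $(\|u\|^2+\|Pu\|^2)^{1/2}$.
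\end{definition}

Each choice $b\in\{s,w\}$ gives a Hilbert complex in the sense of \cite{BL}. These complexes were introduced by T. Holt and R. Piovani in \cite{HP}. When $g$ is complete, their reduced Aeppli and Bott--Chern cohomologies are
\begin{equation}\label{cohom}
\bar H^{p,q}_{A,b}=\frac{\ker P_b}{\overline{\p A_c^{p-1,q}+\pb A_c^{p,q-1}}},\qquad
\bar H^{p+1,q+1}_{BC,b}=\frac{\{\text{closed $L^2$ forms of type }(p+1,q+1)\}}{\overline{\im P_b}}.
\end{equation}
Several Laplacians are attached to these spaces. In what follows, a star denotes the formal adjoint.

\begin{definition}\label{def_lap}
Set $K:=\p^*\p+\pb^*\pb$. The Bott--Chern Laplacians are
\[
\Delta_{BC}:=PP^*+K,\qquad \square_{BC}:=PP^*+K^2,\qquad
\tilde\Delta_{BC}:=PP^*+P^*P+\p^*\pb\pb^*\p+\pb^*\p\p^*\pb+K.
\]
Set $K':=\p\p^*+\pb\pb^*$. The Aeppli Laplacians are
\[
\Delta_{A}:=P^*P+K',\qquad \square_{A}:=P^*P+K'^2,\qquad
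\tilde\Delta_{A}:=P^*P+PP^*+\p\pb^*\pb\p^*+\pb\p^*\p\pb^*+K'.
\]
\end{definition}

The Hodge star exchanges the two families. The operators $\tilde\Delta_{BC},\tilde\Delta_A$, which go back to K. Kodaira and D. C. Spencer \cite{KS}, and the operators $\square_{BC},\square_A$ of J. Varouchas \cite{Va} are elliptic; see \cite[Section 3]{HP}. The Dolbeault Laplacian and all its powers are essentially self-adjoint on any complete manifold, by P. Chernoff's theorem \cite{Ch}. As stressed in \cite{HP}, the main difficulty of the Bott--Chern theory is that neither this theorem nor the Andreotti--Vesentini lemma covers a second order differential. We study the problem which is thus left open.

\begin{problem}\label{Pb}
Does completeness of a Hermitian metric imply that $P_s=P_w$? Does it imply that the Bott--Chern and Aeppli Laplacians are essentially self-adjoint on compactly supported forms?
\end{problem}

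All the answers obtained so far are positive. On a Galois covering of a compact Hermitian manifold the elliptic Laplacians are essentially self-adjoint by a result of M. Atiyah, \cite[Proposition 3.1]{At}. Holt and Piovani deduced that $P_s=P_w$ there. This allowed them to define $L^2$ Bott--Chern and Aeppli numbers; see also the work of F. Bei and Piovani, \cite{BP}. They also proved that $P_s=P_w$ on complete K\"ahler manifolds with a spectral gap. The latter assumption has recently been removed.

\begin{theorem}[Theorem 1.2 in \cite{Pi}]\label{th_Pi}
On a complete K\"ahler manifold the operators $\tilde\Delta_A$, $\tilde\Delta_{BC}$, $\square_A$ and $\square_{BC}$ are essentially self-adjoint, and $P_s=P_w$.
\end{theorem}

The proof compares these operators with the square of the Dolbeault Laplacian by means of the K\"ahler identities. We know of neither a proof nor a counterexample in the literature for general complete Hermitian metrics. Our first result decides the equality $P_s=P_w$ for each complex manifold and each bidegree.

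\begin{theorem}\label{th_main}
Let $M$ be a connected non-compact complex manifold of dimension $n$, and let $0\le p,q\le n-1$.
\begin{itemize}
\item[(a)] If $(p,q)=(n-1,0)$ or $(p,q)=(0,n-1)$, then $P_s=P_w$ on $(p,q)$-forms for every complete Hermitian metric on $M$.
\item[(b)] In all other cases $M$ carries a complete Hermitian metric such that $P_s\neq P_w$ on $(p,q)$-forms. For this metric, none of the Aeppli Laplacians is essentially self-adjoint on $A_c^{p,q}$, and none of the Bott--Chern Laplacians is essentially self-adjoint on $A_c^{p+1,q+1}$.
\end{itemize}
\end{theorem}

Hence both questions in Problem \ref{Pb} have a negative answer as soon as $n\ge2$, even on $\C^n$ or on the ball. One is then led to ask how far from K\"ahler a counterexample has to be. Write $r:=\dist_g(\cdot,o)$ for some fixed $o\in M$.

\begin{theorem}\label{th_tors}
Let $(M,g)$ be a complete Hermitian manifold such that $|d\omega|\le\tau(r)$, where $\tau:[0,\infty)\to(0,\infty)$ is non-decreasing and
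\begin{equation}\label{osgood}
\int_0^\infty\frac{dr}{\tau(r)}=\infty.
\end{equation}
Then, in every bidegree, the six Laplacians of Definition \ref{def_lap} are essentially self-adjoint and $P_s=P_w$.
\end{theorem}

Nothing is assumed on the curvature, on the injectivity radius or on the derivatives of the torsion. The case of constant $\tau$ already contains Theorem \ref{th_Pi} and the case of coverings, and growths like $r\ln r$ are allowed. Moreover \eqref{osgood} is sharp. For \emph{each} non-decreasing $\tau$ which violates it, and each $n\geq 2$, we give in Section \ref{sec_ex} a complete pluriclosed counterexample with $|d\omega|\le\tau(r)$. In that example the cohomologies \eqref{cohom} do depend on the extension. For instance $\bar H^{0,0}_{A,s}=0$, while $\bar H^{0,0}_{A,w}$ is infinite dimensional.

The difficulty in Problem \ref{Pb} is visible in the formula
\[
P(\chi u)=\chi Pu+\p\chi\wedge\pb u-\pb\chi\wedge\p u+P\chi\wedge u.
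\]
Completeness gives cut-off functions $\chi$ with small gradient, but with no control on $P\chi$. Besides, the graph norm of $P$ does not in general control $\p u$ and $\pb u$. On the other hand, $\Dom(P_s)$ and $\Dom(P_w)$ only depend on the bi-Lipschitz class of $g$. So no bi-Lipschitz perturbation of a complete K\"ahler metric, however rough, can separate them.

To prove Theorem \ref{th_main}(b) we choose the forms first and the metric afterwards. In a thin tube going to infinity we construct forms $u$ and $v$ for which the integration by parts $\int Pu\wedge v=\int u\wedge Pv$ fails. It then suffices to find a complete metric for which $u$, $v$, $Pu$ and $Pv$ are in $L^2$. Completeness is obtained by stretching the metric across a sequence of thin walls, and this would make the norm of $v$ infinite. We avoid that by corrugating the walls at a high frequency, and by adding to $v$ a $\pb$-exact form with matching oscillations. This cancels the component of $v$ which the stretching amplifies, and leaves $Pv$ unchanged. The use of rapid oscillations to obstruct second order approximation on a complete manifold is due to G. Veronelli, \cite{Ve}, who applied it to the Riemannian Hessian on warped cylinders of finite volume.

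To prove Theorem \ref{th_tors} we give up cutting off by multiplication alone. We correct $\chi u$ by two terms which remove the second derivatives of $\chi$. These terms are produced by the wave equation, as in \cite{CGT}, so that they remain supported in a shell of width comparable to $1/\tau$.

Theorems \ref{th_main} and \ref{th_tors} are proved in Sections \ref{sec_main} and \ref{sec_tors}. The last section contains the example.

\section{Proof of Theorem \ref{th_main}}\label{sec_main}

We begin with two facts valid for any Hermitian metric. If $u\in A^{p,q}$ and $v\in A^{n-1-p,n-1-q}$ both belong to $\Dom(P_w)$, set
\[
[u,v]:=\int_M\left(Pu\wedge v-u\wedge Pv\right).
\]
This pairing is continuous for the graph norms, and by Stokes' theorem it vanishes if $u$ or $v$ has compact support. Therefore
\begin{equation}\label{pairing}
[u,v]\neq0\quad\Longrightarrow\quad u\notin\Dom(P_s)\ \text{ and }\ v\notin\Dom(P_s).
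\end{equation}
Next, recall that a non-negative symmetric differential operator $H$ is essentially self-adjoint if and only if $Hu=-u$ has no non-zero distributional solution in $L^2$. Let $\mathcal N^{p,q}$ be the orthogonal complement of $\Dom(P_s)$ in $\Dom(P_w)$, in bidegree $(p,q)$, with respect to the graph inner product. The following lemma is a variant of an argument in \cite[Lemma 3.8]{BL} and \cite{HP}.

\begin{lemma}\label{lem_def}
Every $u\in\mathcal N^{p,q}$ is smooth and satisfies $P^*Pu=-u$. Moreover $Hu=-u$ for each Aeppli Laplacian $H$, and $H(Pu)=-Pu$ for each Bott--Chern Laplacian $H$. In particular, if $P_s\neq P_w$ on $(p,q)$-forms, these Laplacians are not essentially self-adjoint on $A_c^{p,q}$ and on $A_c^{p+1,q+1}$ respectively.
\end{lemma}

\begin{proof}
Orthogonality to $A_c^{p,q}$ means that $P^*Pu=-u$. It follows that $\p^*u=\pb^*u=0$, so each Aeppli Laplacian acts on $u$ as $P^*P$. Since $\square_A$ is elliptic, $u$ is smooth. The form $Pu$ is closed, so each Bott--Chern Laplacian maps it to $PP^*Pu=-Pu$. Finally $Pu\ne0$ if $u\neq0$.
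\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}(a)]
By conjugation it is enough to consider the bidegree $(n-1,0)$. By completeness there are $\eta_k\in C_c^\infty(M,[0,1])$ with $\eta_k\to1$ and $|d\eta_k|\le1/k$. Let $u\in A^{n-1,0}\cap\Dom(P_w)$. Since $\p u$ has type $(n,0)$, the form $|\p u|^2dV$ is a constant multiple of $\p u\wedge\pb\bar u$. Stokes' theorem for $\eta_k^2\,\p u\wedge\bar u$ thus gives
\[
\|\eta_k\p u\|^2\le C\|Pu\|\|u\|+C\|\eta_k\p u\|\|u\|.
\]
Hence $\p u\in L^2$. Likewise $\pb v\in L^2$ for every $v\in A^{0,n-1}\cap\Dom(P_w)$. By Stokes' theorem again,
\[
\int_M\eta_k(Pu\wedge v-u\wedge Pv)=\int_M\pb\eta_k\wedge\p u\wedge v-(-1)^n\int_M\p\eta_k\wedge u\wedge\pb v,
\]
and letting $k\to\infty$ we get $[u,v]=0$. Now take $u\in\mathcal N^{n-1,0}$ and $v:=*\overline{Pu}$. The equation $P^*Pu=-u$ reads $Pv=-*\bar u$. So $0=[u,v]=\|Pu\|^2+\|u\|^2$, and $u=0$.
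\end{proof}

For part (b) we need a holomorphic chart which reaches infinity. Let $\mathbb H:=\{z=x+iy:x>0\}$ and let $\mathbb D$ be the unit disc.

\begin{lemma}\label{lem_tube}
There is an open holomorphic embedding $\mathbb H\times\mathbb D^{n-1}\to M$ such that the image of $(z,w)$ leaves every compact subset of $M$ as $|z|\to\infty$, uniformly in $w$.
\end{lemma}

\begin{proof}
By Grauert's theorem \cite{Gr}, $M$ has a proper real analytic embedding in a Euclidean space, hence a complete real analytic Riemannian metric $g'$. We work with the complete real analytic Hermitian metric $g'+g'(J\cdot,J\cdot)$. Let $\gamma:[0,\infty)\to M$ be a minimizing geodesic ray. Parallel transport for the projected Chern connection gives a real analytic frame $e_1,\dots,e_{n-1}$ of the complex bundle $\{\gamma',J\gamma'\}^\perp$. The real analytic map
\[
(0,\infty)\times\R^{n-1}\ni(s,w)\longmapsto\exp_{\gamma(s)}\Big(\sum w_ke_k(s)\Big)
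\]
has a holomorphic extension $\Psi$ to a neighbourhood of $(0,\infty)\times\{0\}$ in $\C^n$. Its differential at $(s,0)$ is invertible and $\gamma$ is a proper embedding, so $\Psi$ is an open embedding on a smaller neighbourhood. Thus there is a continuous $\varepsilon:[1,\infty)\to(0,1]$ such that $\Psi$ embeds
\[
\{(z,w):x>1,\ |y|<\varepsilon(x),\ \max_k|w_k|<\varepsilon(x)\},
\]
and $\dist(\Psi(z,w),\gamma(x))\le1$ on this set. By Carleman's approximation theorem there is an entire function $E$ with $|e^{E(x)}|<\varepsilon(x)$ for all real $x\ge1$. Choose a positive continuous $\varepsilon_1\le\varepsilon$ such that $|e^{E(z)}|<\varepsilon(x)$ on $U:=\{x>1,\ |y|<\varepsilon_1(x)\}$. This is a Jordan domain of the Riemann sphere. By Carath\'eodory's theorem there is a biholomorphism $\varphi:\mathbb H\to U$ with $\varphi(z)\to\infty$ as $z\to\infty$. The map $(z,w)\mapsto\Psi(\varphi(z),e^{E(\varphi(z))}w)$ has the required properties.
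\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}(b)]
By \eqref{pairing} and Lemma \ref{lem_def}, it is enough to find a complete metric and forms $u\in A^{p,q}$, $v\in A^{n-1-p,n-1-q}$ in $\Dom(P_w)$ with $[u,v]\ne0$. The two bidegrees play the same role, so we can assume $p+q\le n-1$. Since the cases in (a) are excluded, we then have $p,q\le n-2$. Set $\nu:=n-2-p-q$. We distinguish
\[
\text{Case I: }\ \nu\ge0,\qquad\qquad\text{Case II: }\ \nu=-1\ \text{ (hence $p,q\ge1$)}.
\]

\emph{Step 1. The forms.} Identify $T:=\mathbb H\times\mathbb D\times\mathbb D^{n-2}$ with an open subset of $M$ by Lemma \ref{lem_tube}. Its coordinates are $z$, $w_0$ and $w'=(w_1,\dots,w_{n-2})$. We also use
\[
\zeta:=\log z,\qquad t:=\re\zeta,\qquad \xi:=\re w_0,
\]
and we let $\mu$ be the volume measure of the flat metric with unitary coframe $d\zeta,dw_0,\dots,dw_{n-2}$. Consider the harmonic function
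\[
h(z):=\re\int_0^ze^{s^2}ds=e^{-y^2}\int_0^xe^{s^2}\cos(2sy)\,ds,
\]
which satisfies $\int_\R h\,dy=\sqrt\pi\,x$. Let $f:=\kappa(x)h$, where $\kappa$ is smooth, $\kappa=0$ for $x\le1$ and $\kappa=1$ for $x\ge2$. The Euclidean Laplacian $\Delta f$ is supported in $\{1\le x\le2\}$, and
\begin{equation}\label{mass}
|\Delta f|\le Ce^{-y^2},\qquad\int_{\mathbb H}\Delta f\,dx\,dy=\sqrt\pi\int_0^\infty(x\kappa)''dx=\sqrt\pi.
\end{equation}
Take non-negative $b_0\in C_c^\infty(\mathbb D)$ and $b\in C_c^\infty(\mathbb D^{n-2})$ equal to $1$ near the origin ($b=1$ if $n=2$). Set
\[
F:=f(z)b_0(w_0)b(w'),\qquad Z:=\{x\ge1\}\times\supp b_0\times\supp b.
\]
The set $Z$ is closed in $M$ and contains $\supp F$, and each $Z\cap\{t\le t_0\}$ is compact. Since $\p_\zeta\p_{\bar\zeta}=|z|^2\Delta/4$, we have
\begin{equation}\label{decay}
|F_{\zeta\bar\zeta}|\le Ce^{-t},\qquad\int_Ze^{-t}d\mu<\infty.
\end{equation}
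Fix $\chi\in C^\infty(M,[0,1])$ equal to $1$ near $Z$ and supported in a set $Z'$ which is the product of $\{x\ge1/2\}$ with a compact subset of $\mathbb D^{n-1}$.

Let $\theta:=dw_1\wedge\dots\wedge dw_p\wedge d\bar w_1\wedge\dots\wedge d\bar w_q$. Let $\theta'$ be the wedge product of those $dw_k$ and $d\bar w_k$, $1\le k\le n-2$, which do not occur in $\theta$. Define
\[
v_0:=F\,dw_0\wedge d\bar w_0\wedge\theta'.
\]
In Case I, set $u:=1$ if $p=q=0$. Otherwise write $\theta=\p\theta_0$ or $\theta=\pb\theta_0$ on $T$, and set $u:=\p(\chi\theta_0)$ or $u:=\pb(\chi\theta_0)$ accordingly. Thus $Pu=0$ on $M$. In this case we put $G:=1$. In Case II, set $u:=\chi G\theta$, where $G=G(w')\ge0$ is a non-zero test function supported in the interior of $\{b=1\}$. In both cases $u=G\theta$ near $Z$.

\smallskip
\emph{Step 2. The oscillating correction.} Choose $\delta_j\in(0,1/10)$, for $j\ge1$, such that
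\begin{equation}\label{thin}
\int_{\{|t-j|\le4\delta_j\}}|F|^2d\mu\le2^{-j}.
\end{equation}
Let $\psi_j(t)$ be smooth, with values in $[0,1]$, equal to $1$ for $|t-j|\le3\delta_j$ and to $0$ for $|t-j|\ge4\delta_j$. For frequencies $N_j\ge1/\delta_j$ to be fixed later, define
\[
\beta_j:=-\frac F{N_j}\left(\psi_j^2\sin(2N_j\xi)\,dw_0+4\psi_j\sin(N_j\xi)\,d\zeta\right)\wedge\theta',\qquad v:=v_0+\sum_j\pb\beta_j.
\]
The sum is locally finite, $v\in A^{n-1-p,n-1-q}$ is supported in $Z$, and
\[
Pv=Pv_0=PF\wedge dw_0\wedge d\bar w_0\wedge\theta'.
\]
The form $v$ is divisible by $\theta'$, and $\theta\wedge\theta'$ has top degree in $w'$. Hence $Pu\wedge v=0$, while $u\wedge Pv$ is a non-zero constant multiple of $(\Delta f)\,b_0\,b\,G$ times the Lebesgue measure in $(z,w_0,w')$. By \eqref{mass},
\begin{equation}\label{flux}
\int_M(Pu\wedge v-u\wedge Pv)\ne0.
\end{equation}
Since $\pb\xi=\frac12d\bar w_0$, we have
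\[
\pb\beta_j=F\left(\psi_j^2\cos(2N_j\xi)\,dw_0+2\psi_j\cos(N_j\xi)\,d\zeta\right)\wedge d\bar w_0\wedge\theta'+\mathcal E_j.
\]
Here $\mathcal E_j$ is supported in the compact set $Z\cap\{|t-j|\le4\delta_j\}$, and its coefficients are bounded by $C_j/N_j$ with $C_j$ independent of $N_j$. Setting
\[
c:=\sum_j\psi_j\cos(N_j\xi),\qquad\sigma:=d\zeta+c\,dw_0,
\]
and using $\cos2s=2\cos^2s-1$, we obtain
\begin{equation}\label{v}
v=v_1+\sum_j\mathcal E_j,\qquad v_1:=F\Big(\big(1-\textstyle\sum_j\psi_j^2\big)dw_0+2c\,\sigma\Big)\wedge d\bar w_0\wedge\theta'.
\end{equation}

\smallskip
\emph{Step 3. The metric on $T$.} Given positive smooth functions $a(t)$, $\lambda(t)$ and $m(t,w')$, let $\omega_0$ be the Hermitian metric on $T$ with unitary coframe
\[
a\,\sigma,\qquad m^{1/2}a^{-1}\lambda^{-\nu}\,dw_0,\qquad\lambda\,dw_1,\ \dots,\ \lambda\,dw_{n-2}.
\]
Our convention is that a unitary coframe $\{\epsilon_k\}$ corresponds to the form $i\sum\epsilon_k\wedge\bar\epsilon_k$. For this metric
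\begin{equation}\label{norms}
|\theta|^2dV=m\,d\mu,\qquad|dw_0\wedge d\bar w_0\wedge\theta'|^2dV=\frac{a^4}m\,d\mu,\qquad|\sigma\wedge d\bar w_0\wedge\theta'|^2dV=\lambda^{-2\nu}d\mu.
\end{equation}
Let $\Gamma$ be the sum of the squared moduli of those second derivatives of $F$, in the coordinates $(\zeta,w_0,w')$, which involve at least one derivative in $w'$ or $\bar w'$. In the expression of $Pv$ we can replace $d\zeta$, $d\bar\zeta$ by $\sigma$, $\bar\sigma$. So \eqref{v} and \eqref{norms} give
\begin{align}
|v_1|^2dV&=|F|^2\Big(\big(1-\textstyle\sum_j\psi_j^2\big)^2a^4m^{-1}+4c^2\lambda^{-2\nu}\Big)d\mu,\label{nv}\\
|Pv|^2dV&\le Cm^{-1}\Big(|F_{\zeta\bar\zeta}|^2+\big(a^2\lambda^{-2}+a^4\lambda^{-4}\big)\Gamma\Big)d\mu.\label{nPv}
\end{align}

We now fix the parameters, using that $F$ and $\Gamma$ are bounded on each set $\{t\le t_0\}$. First choose $a$ such that
\begin{equation}\label{a}
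a=1/\delta_j\ \text{ if }|t-j|\le2\delta_j,\qquad a^4|F|^2\le e^{-2t}\ \text{ if }|t-j|\ge3\delta_j\text{ for all }j.
\end{equation}
Then choose $m$ and $\lambda$ such that
\begin{equation}\label{m}
m\ge e^{-t}\ \text{ with equality on }\supp G,\qquad\lambda^{-2\nu}\le1,\qquad\big(a^2\lambda^{-2}+a^4\lambda^{-4}\big)\Gamma\le e^{-t}m.
\end{equation}
In Case I we take $m=e^{-t}$ and $\lambda(t)\ge1$ large enough. In Case II we take $\lambda=1$, and $m$ large enough for $w'\in\supp db$. This is possible because $\Gamma=0$ for $w'\notin\supp db$, and $\supp db$ is disjoint from $\supp G$.

By \eqref{thin}, \eqref{nv}, \eqref{a} and \eqref{m},
\[
\|v_1\|^2\le\int_Ze^{-t}d\mu+4\sum_j2^{-j}<\infty.
\]
By \eqref{decay}, \eqref{norms}, \eqref{nPv} and \eqref{m}, on $Z$ we have
\[
(|u|^2+|Pu|^2+|Pv|^2)\,dV\le Ce^{-t}d\mu.
\]
Here we used that $Pu=0$ in Case I, while $Pu=PG\wedge\theta$ and $\lambda=1$ in Case II. None of these choices depends on the $N_j$. Since $|c|\le1$, on $Z\cap\{|t-j|\le4\delta_j\}$ the metric $\omega_0$ is comparable to the flat one with constants independent of $N_j$. So we can finally choose $N_j\ge1/\delta_j$ such that $\|\mathcal E_j\|\le2^{-j}$. Thus $u$, $Pu$, $v$ and $Pv$ are square integrable on $Z$ with respect to $\omega_0$.

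\smallskip
\emph{Step 4. A complete extension.} Let $\Theta:\R\to[0,1]$ be smooth, with $\Theta=0$ on $(-\infty,-1]$, $\Theta=1$ on $[1,\infty)$ and $0\le\Theta'\le1$. On $T$ define
\[
s_j:=\frac1{\delta_j}\Big(t-j+\frac{\sin(N_j\xi)}{N_j}\Big),\qquad\rho_0:=\sum_j\Theta(s_j).
\]
If $|s_j|\le1$ then $|t-j|\le2\delta_j$, so that $\p s_j=\frac12a\sigma$ by \eqref{a}. Hence $|\p\rho_0|_{\omega_0}\le1/2$ on $T$. Moreover $\rho_0\ge t-2$, so $\rho_0$ is proper on $Z'$. Let $\rho_1\ge0$ be any smooth proper function on $M$. Then $\rho:=\chi\rho_0+(1-\chi)\rho_1$ is smooth and proper on $M$. The form $\omega_0-i\p\rho\wedge\pb\rho$ is positive definite near $Z$. Let $\Omega$ be a positive definite $(1,1)$-form on $M$ which agrees with it on $Z$, and set
\[
\omega_1:=i\p\rho\wedge\pb\rho+\Omega.
\]
Then $\omega_1=\omega_0$ on $Z$. Note that every Hermitian metric $\omega\ge i\p\rho\wedge\pb\rho$ is complete, since it makes the proper function $\rho$ Lipschitz.

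It remains to modify $\omega_1$ outside $Z$, where $v$ vanishes, so as to have $u,Pu\in L^2$. The measure $(|u|^2+|Pu|^2)dV$ computed with $\omega_1$ is locally finite, and it is finite on the closed set $Z$. Hence there is a smooth $\varepsilon:M\to(0,1]$, equal to $1$ on $Z$, which is integrable for this measure.

In Case I set $\omega:=i\p\rho\wedge\pb\rho+\varepsilon\Omega$. With respect to $\omega_1$ it has $n-1$ eigenvalues equal to $\varepsilon$ and one in $[\varepsilon,1]$. So passing from $\omega_1$ to $\omega$ multiplies $|u|^2dV$ by at most $\varepsilon^{n-1-p-q}\le\varepsilon$, and $Pu=0$.

In Case II take $\tilde\chi\in C^\infty(M,[0,1])$ supported in $T$ and equal to $1$ on $Z'$, and set
\[
\omega:=\omega_1+\tilde\chi\,(\varepsilon^{-1}-1)\,\frac{i\,dw_1\wedge d\bar w_1}{|dw_1|^2_{\omega_1}}.
\]
The forms $u$ and $Pu$ are supported in $Z'$ and divisible by $dw_1\wedge d\bar w_1$. On $Z'$ their squared norms are therefore multiplied by $\varepsilon^2$, and the volume form by $\varepsilon^{-1}$.

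In both cases $\omega$ is complete, it equals $\omega_0$ on $Z$, and $u,v\in\Dom(P_w)$. By \eqref{flux}, $[u,v]\neq0$.
\end{proof}

\section{Proof of Theorem \ref{th_tors}}\label{sec_tors}

In this section $(M,g)$ is complete, $B_R:=\{r<R\}$, and $\|\cdot\|_S$ is the $L^2$ norm on a set $S$. The letter $C$ denotes constants depending only on $n$.

Let $L:=\omega\wedge\cdot$, $\Lambda:=L^*$ and $\T:=[\Lambda,\p\omega\wedge\cdot\,]$. The operator $\T$ has order zero and $|\T|\le C|d\omega|$. We use J.-P. Demailly's commutation relations, \cite[Chapter VI, Theorem 6.8]{De}:
\begin{equation}\label{comm}
\p^*+\T^*=i[\Lambda,\pb],\qquad\pb^*+\bar\T^*=-i[\Lambda,\p],\qquad\p+\T=-i[\pb^*,L].
\end{equation}
Writing $\{X,Y\}:=XY+YX$, the first two relations imply
\begin{equation}\label{anti}
\{\p,\p^*+\T^*\}=\{\pb,\pb^*+\bar\T^*\},\qquad\{\pb,\p^*+\T^*\}=0.
\end{equation}
For a compactly supported form $\alpha$ of pure type, set
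\[
\tn\alpha^2:=\|\p\alpha\|^2+\|\p^*\alpha\|^2+\|\pb\alpha\|^2+\|\pb^*\alpha\|^2.
\]

\begin{lemma}
Let $\ell>0$, and let $\alpha,\beta$ be smooth forms of pure type with compact support in $\{\ell|d\omega|\le1\}$. Then
\begin{equation}\label{E1}
\tn\alpha\le C\left(\|\p\alpha\|+\|\p^*\alpha\|+\ell^{-1}\|\alpha\|\right),\qquad
\tn\alpha\le C\left(\|\pb\alpha\|+\|\pb^*\alpha\|+\ell^{-1}\|\alpha\|\right).
\end{equation}
If $\alpha$ has type $(p+1,q)$ and $\beta$ has type $(p,q+1)$, then
\begin{equation}\label{E2}
\tn\alpha+\tn\beta\le C\left(\|d(\alpha+\beta)\|+\|\p^*\alpha+\pb^*\beta\|+\ell^{-1}\|\alpha+\beta\|\right).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\langle\{\p,\p^*+\T^*\}\alpha,\alpha\rangle=\|\p\alpha\|^2+\|\p^*\alpha\|^2+\langle\T^*\alpha,\p^*\alpha\rangle+\langle\p\alpha,\T\alpha\rangle,
\]
and similarly with $\pb$. By \eqref{anti}, the quantities $\|\p\alpha\|^2+\|\p^*\alpha\|^2$ and $\|\pb\alpha\|^2+\|\pb^*\alpha\|^2$ differ by at most $C\ell^{-1}\|\alpha\|\,\tn\alpha$. This gives \eqref{E1}. Next, splitting into types,
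\begin{align*}
\|d(\alpha+\beta)\|^2+\|\p^*\alpha+\pb^*\beta\|^2&=\|\p\alpha\|^2+\|\pb\beta\|^2+\|\pb\alpha+\p\beta\|^2+\|\p^*\alpha+\pb^*\beta\|^2\\
&\ge\|\p\alpha\|^2+\|\p^*\alpha\|^2+\|\pb\beta\|^2+\|\pb^*\beta\|^2+2\re\langle\{\pb,\p^*\}\alpha,\beta\rangle.
\end{align*}
By \eqref{anti} the last inner product equals $-\langle\pb\alpha,\T\beta\rangle-\langle\T^*\alpha,\pb^*\beta\rangle$. Its modulus is at most $C\ell^{-1}\|\alpha+\beta\|(\tn\alpha+\tn\beta)$. So \eqref{E2} follows from \eqref{E1}.
\end{proof}

Now let $D$ be one of the two operators
\[
\p^*:A^{p,q}\to A^{p-1,q},\qquad d:A^{p,q}\to A^{p+1,q}\oplus A^{p,q+1}.
\]
In the second case $D^*(\alpha+\beta)=\p^*\alpha+\pb^*\beta$ and $D^*D=K$. The operator $\mathbf D:=\left(\begin{smallmatrix}0&D^*\\D&0\end{smallmatrix}\right)$ is symmetric and of first order, and its symbol has norm at most $1$ on unit covectors. For such an operator on a complete manifold, Chernoff \cite{Ch} proved the following facts, which do not require ellipticity. All the powers of $\mathbf D$ are essentially self-adjoint. If $f$ is smooth and compactly supported, then $e^{is\mathbf D}f$ is smooth on $\R\times M$, and at time $s$ it is supported within distance $|s|$ of $\supp f$.

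\begin{lemma}\label{lem_wave}
Let $\ell>0$, and let $f$ be a smooth compactly supported section of the target bundle of $D$. Then $f=Dy+e$ with $y=D^*z$, where $z$ and $e$ are smooth and supported within distance $\ell$ of $\supp f$, and
\[
\ell^{-1}\|y\|+\|e\|+\ell\|D^*e\|\le C\|f\|.
\]
\end{lemma}

\begin{proof}
Fix an even Schwartz function $h$ with $h(0)=1$ and $\supp\hat h\subset[-1,1]$. By the Paley--Wiener theorem, the Fourier transform of the even integrable function $h_1(s):=(1-h(s))/s^2$ is also supported in $[-1,1]$. Set
\[
z:=\ell^2h_1(\ell\mathbf D)f=\frac{\ell^2}{2\pi}\int_{-1}^1\hat h_1(s)\cos(s\ell\mathbf D)f\,ds.
\]
This is a smooth section of the same bundle as $f$, with the required support. We have $y=\ell^2\mathbf Dh_1(\ell\mathbf D)f$ and $e=f-\mathbf D^2z=h(\ell\mathbf D)f$. The estimate follows from the spectral theorem, because $sh_1(s)$, $h(s)$ and $sh(s)$ are bounded.
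\end{proof}

Let $H$ be either $\square_{BC}$ or $\tilde\Delta_{BC}$, acting on $A^{p,q}$. Then $H+1=\A^*\A$, where respectively
\[
\A u:=(u,\ P^*u,\ Ku)\qquad\text{or}\qquad\A u:=(u,\ P^*u,\ Pu,\ \pb^*\p u,\ \p^*\pb u,\ \p u,\ \pb u).
\]
The next proposition is our substitute for second order cut-off functions.

\begin{proposition}\label{prop_cut}
Let $R>0$ and $0<\ell\le1$, and suppose that $\ell|d\omega|\le1$ on $S:=B_{R+7\ell}\setminus B_R$. For every $u\in A^{p,q}$ there is $\phi\in A_c^{p,q}$, equal to $u$ on $B_R$ and supported in $B_{R+7\ell}$, such that
\[
\|\A\phi\|_S\le CQ,\qquad\text{where }\ Q:=\|\A u\|_S+\ell^{-2}\|u\|_S.
\]
\end{proposition}

\begin{proof}
Take $\chi,\eta\in C_c^\infty(M,[0,1])$ with gradients bounded by $2/\ell$ and with the following properties. The function $\chi$ equals $1$ on $B_{R+3\ell}$ and is supported in $B_{R+4\ell}$. The function $\eta$ equals $1$ on $B_{R+4\ell}\setminus B_{R+3\ell}$ and is supported in $S$. If $X$ is one of $\p,\pb,\p^*,\pb^*$, then the commutator $[X,\chi]$ has order zero and is bounded pointwise by $2\eta/\ell$.

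\smallskip
\emph{Step 1. First derivatives.} We claim that
\begin{equation}\label{interp}
\|\eta\,du\|+\|\eta\,\p^*u\|\le C\ell Q.
\end{equation}
First,
\[
\|\eta^2Ku\|\le C\left(Q+\ell^{-1}\|\eta\,du\|\right).
\]
This is trivial for $H=\square_{BC}$. For $H=\tilde\Delta_{BC}$ it follows from the second inequality in \eqref{E1} applied to $\eta^2\p u$, and from the first one applied to $\eta^2\pb u$. Integrating by parts and using $\|u\|_S\le\ell^2Q$, we get
\[
\|\eta\,du\|^2\le\|\eta^2Ku\|\|u\|_S+C\ell^{-1}\|\eta\,du\|\|u\|_S\le C\ell^2Q^2+C\ell Q\|\eta\,du\|.
\]
Thus $\|\eta\,du\|\le C\ell Q$. Next, the third relation in \eqref{comm} gives
\[
\p\p^*u=-i\pb^*L\p^*u+iLP^*u-\T\p^*u.
\]
Taking the inner product with $\eta^2u$ and integrating by parts,
\[
\|\eta\,\p^*u\|^2\le C\|\eta\,\p^*u\|\left(\|\eta\,\pb u\|+\ell^{-1}\|u\|_S\right)+C\|P^*u\|_S\|u\|_S\le C\ell Q\|\eta\,\p^*u\|+C\ell^2Q^2.
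\]
This proves \eqref{interp}.

\smallskip
\emph{Step 2. Correction of $P^*(\chi u)$.} The form $f_1:=[\p^*,\chi]u$ satisfies $\|f_1\|\le C\ell Q$. Lemma \ref{lem_wave} with $D=\p^*$ gives $f_1=\p^*y_1+e_1$, where $y_1$ is $\p$-exact and
\[
\ell^{-2}\|y_1\|+\ell^{-1}\|e_1\|+\|\p e_1\|\le CQ.
\]
Both $y_1$ and $e_1$ are supported in $\{R+2\ell\le r\le R+5\ell\}$. Since $\p y_1=0$ and $\p^*y_1=f_1-e_1$, from \eqref{E1} we obtain
\begin{equation}\label{dy}
\|dy_1\|\le C\ell Q.
\end{equation}
By construction
\begin{equation}\label{e1}
\p^*(\chi u-y_1)=\chi\p^*u+e_1.
\end{equation}
Applying $\p^*$ to \eqref{e1} we find $\p^*e_1=-[\p^*,\chi]\p^*u$. So $\|\p^*e_1\|\le CQ$ by \eqref{interp}, and then $\|\pb^*e_1\|\le CQ$ by \eqref{E1}. Applying $\pb^*$ to \eqref{e1} we conclude that
\begin{equation}\label{Pstar}
\|P^*(\chi u-y_1)-\chi P^*u\|=\|[\pb^*,\chi]\p^*u+\pb^*e_1\|\le CQ.
\end{equation}

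\smallskip
\emph{Step 3. Correction of the other terms.} By \eqref{dy}, the form $f_2:=d\chi\wedge u-dy_1$ satisfies $\|f_2\|\le C\ell Q$. Lemma \ref{lem_wave} with $D=d$ gives $f_2=dy_2+\alpha+\beta$, where $\alpha$ has type $(p+1,q)$, $\beta$ has type $(p,q+1)$, and
\[
\ell^{-2}\|y_2\|+\ell^{-1}\|\alpha+\beta\|+\|\p^*\alpha+\pb^*\beta\|\le CQ.
\]
These forms are supported in $\{R+\ell\le r\le R+6\ell\}$. Set
\[
\phi:=\chi u-y_1-y_2.
\]
It equals $u$ on $B_R$ and is supported in $B_{R+7\ell}$. Since $y_2\in\im\p^*+\im\pb^*$, we have $P^*y_2=0$. Hence $\|P^*\phi-\chi P^*u\|\le CQ$ by \eqref{Pstar}. Moreover
\[
\p\phi=\chi\p u+\alpha,\qquad\pb\phi=\chi\pb u+\beta.
\]
It follows that $d(\alpha+\beta)=-d\chi\wedge du$, whose norm is at most $CQ$ by \eqref{interp}. Then \eqref{E2} gives $\tn\alpha+\tn\beta\le CQ$. Using \eqref{interp} once more, for each $X\in\{\p,\pb,\p^*,\pb^*\}$ we get
\[
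\|X\p\phi-\chi X\p u\|+\|X\pb\phi-\chi X\pb u\|\le CQ.
\]
As $\ell\le1$, every component of $\A\phi-\chi\A u$ has now been bounded by $CQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_tors}]
By Hodge duality and Lemma \ref{lem_def}, it is enough to consider the three Bott--Chern Laplacians. Replacing $\tau$ with $\max\{\tau,1\}$ preserves \eqref{osgood}, so we assume $\tau\ge1$.

Let first $H$ be $\square_{BC}$ or $\tilde\Delta_{BC}$. Suppose by contradiction that $Hu=-u$ with $\|u\|=1$. By ellipticity $u$ is smooth. Choose $R_0$ with $\|u\|_{B_{R_0}}>0$, and define inductively
\[
E_j:=\|\A u\|^2_{B_{R_j}},\qquad\tau_j:=\tau(R_j+7),\qquad\ell_j:=\min\{\tau_j^{-1},E_j^{-1/4}\},\qquad R_{j+1}:=R_j+7\ell_j.
\]
We have $R_j\to\infty$, for otherwise the $\ell_j$ would be bounded away from zero. Hence
\begin{equation}\label{diverge}
7\sum_j\frac{\ell_j}{\tau_j}\ge\int_{R_0}^\infty\frac{dr}{\tau(r+7)}=\infty.
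\end{equation}
Let $S_j:=B_{R_{j+1}}\setminus B_{R_j}$ and $a_j:=\|u\|_{S_j}$, so that $\sum a_j^2\le1$. Let $\phi_j$ be given by Proposition \ref{prop_cut} on $S_j$. Then
\[
0=\langle(H+1)u,\phi_j\rangle=E_j+\int_{S_j}\langle\A u,\A\phi_j\rangle\,dV.
\]
This yields an inequality of hole-filling type (compare \cite{Wi}): for some $C_0=C_0(n)\ge1$,
\begin{equation}\label{hole}
E_j\le C_0(E_{j+1}-E_j)+C_0\,\ell_j^{-2}a_j(E_{j+1}-E_j)^{1/2}.
\end{equation}

Let $I$ be the set of the indices such that $E_{j+1}-E_j\ge E_j/(2C_0)$. The sequence $E_j$ is non-decreasing, and it grows geometrically along $I$. Therefore
\[
\sum_{j\in I}\frac{\ell_j}{\tau_j}\le\sum_{j\in I}E_j^{-1/4}<\infty.
\]
If $j\notin I$, then $E_{j+1}\le2E_j$, and \eqref{hole} gives
\begin{equation}\label{step}
\ell_j^2\le2C_0a_j\frac{(E_{j+1}-E_j)^{1/2}}{E_j}\le3C_0a_j\Big(\frac1{E_j}-\frac1{E_{j+1}}\Big)^{1/2}.
\end{equation}
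Since $a_j\to0$, for all large $j\notin I$ this forces $\ell_j<E_j^{-1/4}$. For these indices $\ell_j=1/\tau_j$, that is $\ell_j/\tau_j=\ell_j^2$. The right hand side of \eqref{step} is summable by the Cauchy--Schwarz inequality. So $\sum_{j\notin I}\ell_j/\tau_j<\infty$ as well, which contradicts \eqref{diverge}.

Finally, let $u\in L^2$ solve $\Delta_{BC}u=-u$. Since $KP=0$, applying $K$ gives $(K^2+K)u=0$. By Chernoff's theorem the closure $\bar K$ is self-adjoint and $A_c^{p,q}$ is a core for $\bar K^2$. It is then a core for $\bar K^2+\bar K$, which has an equivalent graph norm. Thus $u\in\ker(\bar K^2+\bar K)=\ker\bar K$. It follows that $\square_{BC}u=PP^*u=-u$, and $u=0$ by the first part of the proof.
\end{proof}

\section{An example with prescribed growth of the torsion}\label{sec_ex}

We now show that \eqref{osgood} cannot be weakened. As in \cite{Ve}, we use a warped product of finite volume with two ends, and a function which takes different constant values on the two ends. No oscillation is needed here.

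\begin{proposition}
Let $n\ge2$, and let $\tau:[0,\infty)\to(0,\infty)$ be non-decreasing with $\int_0^\infty dr/\tau(r)<\infty$. There is a complete Hermitian manifold of dimension $n$ and finite volume, with $\p\pb\omega=0$ and $|d\omega|\le\tau(r)$, such that in all the bidegrees of Theorem \ref{th_main}(b)
\[
\dim\Dom(P_w)/\Dom(P_s)=\infty,\qquad\ker P_s\ne\ker P_w,\qquad\overline{\im P_s}\ne\overline{\im P_w}.
\]
On functions, $\ker P_s=0$ and $\dim\ker P_w=\infty$.
\end{proposition}

In particular the natural maps from the strong to the weak cohomologies in \eqref{cohom} are not isomorphisms. By Lemma \ref{lem_def}, the six Laplacians have infinite deficiency indices.

\begin{proof}
Choose a smooth $\lambda:\R\to(0,\infty)$ with $\lambda(s)\le\tau(|s|)$ and $\int_\R ds/\lambda<\infty$. By the Cauchy--Schwarz inequality $\lambda$ is integrable on neither half-line. So
\[
t(s):=\exp\int_0^s\lambda
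\]
is a diffeomorphism from $\R$ onto $(0,\infty)$. Let $\Sigma:=\{z=t+iy:t>0,\ y\in\R/2\pi\mathbb Z\}$. Let $(E,\omega_E)$ be a flat elliptic curve of area $1$, and let $(Y,\omega_Y)$ be a flat complex torus of dimension $n-2$ (a point if $n=2$). On $M:=\Sigma\times E\times Y$ consider
\[
\omega:=\frac{dt\wedge dy}{\lambda^2t^2}+t\,\omega_E+\omega_Y.
\]
Since $dt=\lambda t\,ds$, the proper function $s$ satisfies $|ds|=1$. So the metric is complete, and $|s|\le r$ if $s(o)=0$. We have $\p\pb\omega=0$ and $d\omega=\lambda\,ds\wedge t\omega_E$, whence $|d\omega|=\lambda(s)\le\tau(r)$. The volume form is $\lambda^{-1}ds\,dy\,dV_E\,dV_Y$. Thus the volume is finite, and bounded forms are in $L^2$.

Let $0\le p,q\le n-2$. Take constant forms $\theta$ and $\theta'$ on $Y$, of types $(p,q)$ and $(n-2-p,n-2-q)$, with $\int_Y\theta\wedge\theta'=1$. For integers $l\ge0$ and $k\in\mathbb Z$ set
\[
u_l:=e^{-lz}\theta,\qquad v_k:=S_k(t)e^{iky}\,\omega_E\wedge\theta',\qquad\text{where }\ S_k(t):=\frac{\sinh kt}k,\quad S_0(t):=t.
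\]
For a function $h$ on $\Sigma$ we have $Ph=-\frac i2(h_{tt}+h_{yy})\,dt\wedge dy$. Hence $Pu_l=Pv_k=0$. Let $\kappa(t)$ be smooth, equal to $1$ for $t\le1$ and to $0$ for $t\ge2$. Since $|\omega_E|=1/t$, the forms $u_l$, $\kappa u_0$, $v_0$ and $\kappa v_k$ are bounded. Their images under $P$ have compact support, so they all belong to $\Dom(P_w)$.

Let $h$ be a harmonic function on $\Sigma$ with $h\theta\in L^2$. Its Fourier coefficients $h_k(t):=\frac1{2\pi}\int_0^{2\pi}h\,e^{iky}dy$ solve $h_k''=k^2h_k$, so they extend smoothly to $t=0$. Two integrations by parts give
\begin{equation}\label{trace}
[h\theta,\kappa v_k]=\pi i\int_0^\infty h_k\left((\kappa S_k)''-k^2\kappa S_k\right)dt=-\pi i\,h_k(0).
\end{equation}
In particular $[u_l,\kappa v_k]=-\pi i\,\delta_{kl}$. By \eqref{pairing}, the $u_l$ are linearly independent modulo $\Dom(P_s)$, and so are the $\kappa v_k$ with $k\ge0$. We also have
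\[
[u_0,\kappa v_0]=-\int_Mu_0\wedge P(\kappa v_0)=-\pi i,\qquad[\kappa u_0,v_0]=\int_MP(\kappa u_0)\wedge v_0=-\pi i\int_0^\infty t\kappa''dt=-\pi i.
\]
So $u_0$ and $v_0$ belong to $\ker P_w$ and not to $\Dom(P_s)$. Integration against $u_0$, or against $v_0$, is continuous on $L^2$ and vanishes on $P\phi$ for every compactly supported $\phi$. Hence neither $P(\kappa v_0)$ nor $P(\kappa u_0)$ belongs to $\overline{\im P_s}$. This proves the three claims in the bidegrees $(p,q)$ and $(n-1-p,n-1-q)$ for $0\le p,q\le n-2$. These are exactly the bidegrees of Theorem \ref{th_main}(b).

On functions, $\ker P_w$ contains all the $e^{-lz}$. Now let $h\in\ker P_s$. It is pluriharmonic, hence constant on the compact fibres $E\times Y$ and harmonic on $\Sigma$. By \eqref{pairing} and \eqref{trace}, $h_k(0)=0$ for all $k\in\mathbb Z$. So $h_k=c_kS_k$ for some constants $c_k$, and $|h_k|\ge|c_k|t$. Since $\int_0^\infty\lambda t^{-2}ds=\frac12$, the Cauchy--Schwarz inequality gives $\int_0^\infty t^2\lambda^{-1}ds=\infty$. As $h\in L^2$, every $c_k$ vanishes, and $h=0$.
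\end{proof}

\end{document}
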